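\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\J{\mathcal J}
\def\F{\mathcal N}
\def\m{\varrho}
\def\db{\bar\partial}

\title[Logarithmic convexity for the Jacobi semigroup]
{Logarithmic convexity in $L^p$\\ for the Jacobi semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_t$ be the heat semigroup of multi-dimensional Jacobi expansions with type
parameters at least $-1/2$. We prove that for $2\le p<\infty$ and every $f\neq0$,
the function $t\mapsto\log\|T_tf\|_p$ satisfies the slope inequalities of a convex
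function up to a factor $p-1$. This factor is independent of the dimension and the
parameters, and it is optimal. The same inequalities follow for the Laguerre,
Ornstein-Uhlenbeck and Euclidean heat semigroups. Among the consequences is a
Landau-Kolmogorov inequality whose constant depends on neither the dimension nor
the order. The proof uses a family of planar weights for Jacobi polynomials and
H\"ormander's estimate for $\db$.
\end{abstract}

\maketitle

\footnotetext{\emph{Mathematics Subject Classification:} primary 42C10; secondary 47D07, 41A17, 32W05.\\
\emph{Key words and phrases:} Jacobi expansions, logarithmic convexity, parabolic frequency,
dimension-free estimates, Bergman spaces.}

\section{Introduction}

This paper concerns the decay of $L^p$ norms along the heat semigroup
$T_t=\exp(-t\J)$ of $d$-dimensional Jacobi expansions of type $(\alpha,\beta)$.
The main result is Theorem \ref{main}. It says that if
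$\alpha,\beta\in[-1/2,\infty)^d$ and $2\le p<\infty$, then every $f\in L^p$ satisfies
\begin{equation}\label{i1}
\|T_tf\|_p\le\|f\|_p^{1-\theta}\,\|T_sf\|_p^{\theta},
\qquad \theta=\frac{t}{(p-1)s},\quad 0<t\le s.
\end{equation}
Moreover, the instantaneous rate of decay
$\F_p(f)=-\frac{d}{dt}\log\|T_tf\|_p\big|_{t=0}$, which we call the \emph{frequency}
of $f$, obeys
\begin{equation}\label{i2}
\frac1{p-1}\,\F_p(T_sf)\le\frac1s\log\frac{\|f\|_p}{\|T_sf\|_p}\le(p-1)\,\F_p(f).
\end{equation}
Thus the frequency can never grow by more than a factor $(p-1)^2$ along the flow,
whatever the dimension. The number $p-1$ in \eqref{i1} cannot be lowered, see
Proposition \ref{sharp}. Since no other constant occurs, both statements pass to the
Laguerre and Ornstein-Uhlenbeck semigroups and to $e^{t\Delta}$ in $\R^d$.

The proof is complex-analytic. We construct measures $\mu_\tau$, $\tau\ge0$, on $\C^d$
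for which $\J$, acting on holomorphic polynomials, is symmetric. Increasing $\tau$
has roughly the effect of running the semigroup backwards. For the norms of
$L^r(\mu_\tau)$ there are two exact convexity statements. If $r>2$, the norm of a
polynomial is log-convex in $\tau$. If $r<2$, the norm of a linear functional on
polynomials is log-convex in $\tau$. The factor $p-1$ appears only when $\tau$ is
converted back to $t$.

For $p=2$, \eqref{i1} and \eqref{i2} follow from the spectral theorem. They are the
basis of the logarithmic convexity method for backward uniqueness and stability
\cite{AN}, and of the monotonicity of parabolic frequency \cite{Po,CM}.
For $p\ne2$ the classical substitute, due to Krein and Prozorovskaya \cite{KP}, uses
analyticity of the semigroup in a sector of half-angle $\phi<\pi/2$. It gives an
exponent of order $(t/s)^{\pi/(2\phi)}$, which carries no information in the limits
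$t\to0$ and $s\to\infty$. The point of \eqref{i1} is that the exponent is linear in
$t/s$ and the multiplicative constant is $1$. We know of no earlier result of this
form, even for $e^{t\Delta}$.

Dimension-free $L^p$ bounds for the Riesz-Jacobi transforms were proved by Nowak and
Sj\"ogren \cite{NS}, and for the whole vector by Wr\'obel \cite{Wr}. They compare the
gradient of $f$ with $\J^{1/2}f$. Our theorem addresses the next question, namely how
the size of $\J f$ is governed by the powers of $\J$ and by the spectrum of $f$; see
Corollaries \ref{cor1} and \ref{cor2}. Two extreme cases of this question have been
much studied in Gauss space and on the discrete cube. For functions of low degree,
Eskenazis and Ivanisvili \cite{EI1} asked for a dimension-free Gaussian
Bernstein-Markov inequality. It was obtained by Kosov \cite{Ko} for even $p$ and by
Chen, Chewi, Lu and Zhang \cite{CCLZ} for $p\ge2$. For functions without low
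frequencies, the expected estimate is the heat smoothing conjecture of Mendel and
Naor \cite{MN}; see \cite{HMO,EI2} for partial results. For our semigroups and
$p\ge2$, both types of estimate are limiting cases, as $s\to\infty$, of
Theorem \ref{main}. We make no claim for $p<2$, and the method does not reach the
discrete cube.

Several ideas in the proof have earlier sources. Weights in the complex domain which
undo a heat semigroup belong to the theory of the Segal-Bargmann transform; see
\cite{EM} for Hermite polynomials, \cite{Ha} for compact groups, and \cite{RR} for the
transform in the Heckman-Opdam setting. The proof of Theorem \ref{conv}\,(b) follows
the pattern of Berndtsson's curvature computation \cite{Be}. That positivity of this
kind persists for exponents below $2$ was found by Berndtsson and P\u{a}un \cite{BP},
and convexity of dual norms was used to prove sharp estimates by Berndtsson and
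Lempert \cite{BL}. Those results assume a weight which is plurisubharmonic jointly in
the variable and the parameter. Here that assumption is replaced by an evolution
equation for the weight.

Section \ref{sec:prel} fixes notation and recalls the tools. The measures $\mu_\tau$
are constructed in Section \ref{sec:meas}, and the convexity of the corresponding norms
is proved in Section \ref{sec:norms}. Section \ref{sec:main} contains the main theorem
and its consequences.

\section{Preliminaries}\label{sec:prel}

Throughout, $\alpha,\beta\in[-1/2,\infty)^d$, and functions are complex-valued.
Let $\m$ be the probability measure on $(-1,1)^d$ with density proportional to
$\prod_j(1-x_j)^{\alpha_j}(1+x_j)^{\beta_j}$, and let $\|\cdot\|_p$ be the norm of
$L^p(\m)$. We set
\[
\gamma_j=\alpha_j+\beta_j+1\ge0,\qquad A_j=1-z_j^2,\qquad
B_j=\beta_j-\alpha_j-(\gamma_j+1)z_j .
\]
The \emph{Jacobi operator} is
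\[
\J=-\sum_{j=1}^d\big(A_j\partial_j^2+B_j\partial_j\big).
\]
On $\C^d$ we interpret $\partial_j$ as $\partial/\partial z_j$, and $\bar\J$ denotes the
complex conjugate operator. A \emph{polynomial} will always be holomorphic, and it is
identified with its restriction to $(-1,1)^d$. We write $\langle z_j\rangle=1+|z_j|$.

The Jacobi polynomials $P_k$, $k\in\N^d$, form an orthogonal basis of $L^2(\m)$, and
$\J P_k=\lambda_kP_k$ with $\lambda_k=\sum_jk_j(k_j+\gamma_j)$. If $f\in L^1(\m)$ has
Fourier-Jacobi coefficients $\hat f(k)$, then
\[
T_tf=\sum_k e^{-t\lambda_k}\hat f(k)P_k .
\]
The quantities $|\hat f(k)|/\|f\|_1$ and $\|P_k\|_{C^2([-1,1]^d)}$ grow at most
polynomially in $k$, cf. \cite[Section 2]{NS}. Hence $T_t$ maps $L^p(\m)$ continuously
and injectively into $C^2([-1,1]^d)$ for $t>0$. As a symmetric diffusion semigroup,
$T_t$ extends to an analytic contraction semigroup on $L^p(\m)$, $1<p<\infty$, in a
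sector depending only on $p$ \cite[Chapter III]{St}. We let
$\grad f=(\sqrt{1-x_j^2}\,\partial_jf)_{j=1}^d$. For $f\neq0$ in the $L^p$ domain of $\J$,
\[
\F_p(f)=\|f\|_p^{-p}\,\re\int|f|^{p-2}\bar f\,\J f\,d\m .
\]

We use Pr\'ekopa's theorem \cite{Pr} that marginals of log-concave functions are
log-concave. We also need H\"ormander's estimate \cite{Ho,De} in the following form.

\begin{thm}\label{horm}
Let $\Omega\subset\C^d$ be pseudoconvex and let $\psi$ be smooth and plurisubharmonic
in $\Omega$. Let $R$ and $\Gamma\ge0$ be smooth in $\Omega$, with
$\int\Gamma e^{-\psi}<\infty$ and
\[
\Big|\sum_j\bar\xi_j\,\db_jR\Big|^2\le\Gamma\sum_{i,j}\xi_i\bar\xi_j\,\partial_i\db_j\psi,
\qquad \xi\in\C^d .
\]
Then there is a holomorphic function $w$ in $\Omega$ such that
$\int|R-w|^2e^{-\psi}\le\int\Gamma e^{-\psi}$.
\end{thm}

The usual assumption of strict plurisubharmonicity is removed by adding
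$\varepsilon|z|^2$ to $\psi$ and taking a weak limit.

Finally, we recall some properties of the Macdonald function
\[
K_\nu(r)=\frac12\int_\R\exp(-r\cosh u+\nu u)\,du,\qquad r>0,\quad\nu\in\R .
\]
This formula shows that $e^rK_\nu(r)$ is decreasing and that $K_\nu\le K_{\nu+1}$ for
$\nu\ge-1/2$. By Pr\'ekopa's theorem, $x\mapsto K_\nu(e^x)$ is log-concave.
Further, see \cite{Wa},
\begin{equation}\label{K1}
(r\partial_r)^2K_\nu=(r^2+\nu^2)K_\nu,\qquad
rK_\nu'=\nu K_\nu-rK_{\nu+1}=-\nu K_\nu-rK_{\nu-1}.
\end{equation}
In particular, $r^\nu K_\nu(r)$ is decreasing. From \eqref{K1} and the standard
asymptotics at $0$ and $\infty$ one gets, for $n\in\N$ and $\delta>0$,
\begin{equation}\label{K2}
\begin{gathered}
|(r\partial_r)^nK_\nu(r)|\le C(1+r)^nK_\nu(r),\qquad K_\nu(r)\ge c\,e^{-(1+\delta)r},\\
r^\nu K_\nu(r)\le Ce^{-(1-\delta)r}\quad\text{if }\nu>0 .
\end{gathered}
\end{equation}

Constants written $C_p$ depend only on $p$. Constants written $c$ or $C$ serve only to
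justify limits and integrations by parts. They may depend on all fixed data, and they
are locally uniform in $\tau\ge0$.

\section{The supplementary measures}\label{sec:meas}

We begin with the case $d=1$ and drop the index $j$. Let
\[
D\varphi=\partial(A\varphi)-B\varphi
=A\,\partial\varphi+\big(\alpha(1+z)-\beta(1-z)\big)\varphi ,
\]
so that $-\partial D$ is the transpose of $\J$ with respect to area measure. For
$z\in\C\setminus\{\pm1\}$ and $x\in\R$ put
\[
U=|1-z|,\qquad V=|1+z|,\qquad W=U+V\ge2,\qquad v=e^x ,
\]
and define
\[
k(x,z)=v\,U^\alpha K_\alpha(vU)\,V^\beta K_\beta(vV).
\]
Let $k^+$ be the same function with parameters $\alpha+1,\beta+1$. Since
$\alpha,\beta\ge-1/2$,
\begin{equation}\label{kk}
|A|\,k\le k^+ .
\end{equation}
The kernel $k$ intertwines the transpose of $\J$ with the operator
$\mathcal H=\frac14(\partial_x^2-\gamma^2)-e^{2x}$.

\begin{lem}\label{inter}
For $z\ne\pm1$ one has $Dk=-\db k^+$ and $-\partial Dk=\mathcal Hk$.
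\end{lem}

\begin{proof}
Write $F_i=U^{\alpha+i}K_{\alpha+i}(vU)$ and $G_i=V^{\beta+i}K_{\beta+i}(vV)$, so that
$k=vF_0G_0$ and $k^+=vF_1G_1$. By \eqref{K1},
\begin{align*}
(1-z)\partial F_0&=-\alpha F_0+\tfrac v2F_1, & \partial F_1&=\tfrac v2(1-\bar z)F_0,\\
(1+z)\partial G_0&=\beta G_0-\tfrac v2G_1, & \partial G_1&=-\tfrac v2(1+\bar z)G_0 .
\end{align*}
Therefore
\[
Dk=\tfrac{v^2}2\big[(1+z)F_1G_0-(1-z)F_0G_1\big]=-\db k^+ ,
\]
and one more differentiation gives
\[
\partial Dk=\tfrac{v^2}2\big[(\beta+1)F_1G_0+(\alpha+1)F_0G_1-vF_1G_1+v(1-|z|^2)F_0G_0\big].
\]
On the other hand, $\partial_xF_0=\alpha F_0-vF_1$ and
$\partial_x^2F_0=(\alpha^2+v^2U^2)F_0$, and similarly for $G_0$. Hence
\[
\partial_x^2k=\big(\gamma^2+v^2(U^2+V^2)\big)k
-2v^2\big[(\beta+1)F_1G_0+(\alpha+1)F_0G_1-vF_1G_1\big].
\]
Since $U^2+V^2=2+2|z|^2$, the second identity follows.
\end{proof}

Fix $N>\gamma$; eventually $N$ will tend to infinity. Let $X$ be the Brownian motion
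starting at $0$ with generator $\frac14\partial_x^2+\frac N2\partial_x$, and set
\[
\Theta_\tau(x)=e^{\tau(N^2-\gamma^2)/4}\,e^{Nx}\;
\mathbb E\exp\Big(-\int_0^\tau e^{2x+2X_u}\,du\Big),\qquad\tau\ge0 .
\]
By the Feynman-Kac formula, $\partial_\tau\Theta_\tau=\mathcal H\Theta_\tau$. The function
$e^{-Nx}\Theta_\tau(x)$ is positive, bounded and nonincreasing in $x$. Moreover,
$\Theta_\tau$ is log-concave. Indeed, if the inner integral is replaced by a Riemann
sum, the expectation becomes a Gaussian integral of a jointly log-concave function,
and Pr\'ekopa's theorem applies. Now define
\[
m_\tau(z)=Z^{-1}\int_\R k(x,z)\Theta_\tau(x)\,dx,\qquad
m^+_\tau(z)=Z^{-1}\int_\R k^+(x,z)\Theta_\tau(x)\,dx .
\]
The constant $Z$ is chosen so that $m_0$ is a probability density on $\C$, which is
possible by part (a) below.

\begin{lem}\label{weights}
The function $m_\tau(z)$ is smooth for $\tau\ge0$, $z\ne\pm1$, and there
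\begin{itemize}
\item[(a)] $m_\tau\ge c\langle z\rangle^{\gamma-N-2}$, \
$|A|m_\tau\le m_\tau^+\le C\langle z\rangle^{\gamma-N}$, \
$|Dm_\tau|\le C\langle z\rangle^{\gamma-N-1}$;
\item[(b)] $|\partial_\tau^nm_\tau|\le Cm_\tau$ for each $n$, and
$|\bar DDm_\tau|\le C\langle z\rangle^2m_\tau$;
\item[(c)] $\partial\db\log m_\tau\le0$.
\end{itemize}
With $Dm_\tau$ and $\bar DDm_\tau$ computed pointwise, the identities
\begin{equation}\label{evol}
\partial_\tau m_\tau=-\partial(Dm_\tau)=\partial\db m_\tau^+,\qquad
\partial^2_\tau m_\tau=\partial\db(\bar DDm_\tau)
\end{equation}
hold in the sense of distributions on $\C$. The functions $Dm_\tau$ and $\bar DDm_\tau$
also agree with the corresponding distributional derivatives.
\end{lem}

\begin{proof}
By \eqref{K2}, $k^+\le Cv^{-\gamma}e^{-vW/2}$, and so $m_\tau^+\le CW^{\gamma-N}$.
By \eqref{kk}, $|A|m_\tau\le m^+_\tau$. The formulas for $\partial F_1$ and $\partial G_1$,
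together with $UF_0\le F_1$ and $VG_0\le G_1$, give $|\db k^+|\le vk^+$. Thus
$|Dm_\tau|=|\db m^+_\tau|\le CW^{\gamma-N-1}$. If $1\le vW\le2$, then
$k\ge cv^{2-\gamma}$, because $r^\nu K_\nu(r)$ is decreasing, and
$\Theta_\tau\ge cv^N$. Integrating over this range completes the proof of (a).

In the variable $y=vW$, the measure $k\Theta_\tau\,dx$ equals $y^Ne^{-y}\,dy$ times a
nonincreasing function. Its normalized moments are therefore at most those of
$y^Ne^{-y}\,dy$, so that
\begin{equation}\label{mom}
\int(1+vW)^nk\,\Theta_\tau\,dx\le C\int k\,\Theta_\tau\,dx
\end{equation}
uniformly in $z$. By \eqref{K2}, every derivative of $k$ of order $n$ in the variables
$x,\log U,\log V$ is bounded by $C(1+vW)^nk$. Since $W\geq2$, also
$|\mathcal H^nk|\le C(1+vW)^{2n}k$. We may thus differentiate under the integral sign
and integrate by parts in $x$, getting
\[
\partial_\tau^nm_\tau=Z^{-1}\int(\mathcal H^nk)\,\Theta_\tau\,dx .
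\]
On functions of $U$ and $V$, the operator $A\partial$ acts as
$\frac{1-z}2V\partial_V-\frac{1+z}2U\partial_U$. Now (b) follows from \eqref{mom}.

The function $k\Theta_\tau$ is log-concave in $(x,\log U,\log V)\in\R^3$. By Pr\'ekopa's
theorem, $-\log m_\tau$ is a convex function of $(\log U,\log V)$. Since $\log U$ and
$\log V$ are harmonic, (c) follows.

Away from $\pm1$, the first identities in \eqref{evol} come from Lemma \ref{inter}.
If a function is smooth and bounded in a punctured disc, and its pointwise derivative
$\partial$ or $\db$ is integrable, then this is also its distributional derivative in
the whole disc. By (a) and (b), we can apply this to $\partial(Am_\tau)$,
$\db m_\tau^+$, $\partial(Dm_\tau)$ and $\db(\bar ADm_\tau)$. This proves the last
assertion of the lemma and the formulas for $\partial_\tau m_\tau$ on $\C$. As $m_\tau$
is real, also $\partial_\tau m_\tau=-\db\bar Dm_\tau$. The operators $\partial,D$ commute
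with $\db,\bar D$, so
$\partial_\tau^2m_\tau=\partial D\,\db\bar Dm_\tau=\partial\db\,\bar DDm_\tau$.
\end{proof}

We return to arbitrary $d$ and take $N>\max_j\gamma_j$. Let $m_j$ and $m_j^+$ be the above
weights of type $(\alpha_j,\beta_j)$ in the variable $z_j$, with $\tau$ suppressed. We
define $\mu_\tau$ as the measure on $\C^d$ with density $\mathfrak m=\prod_jm_j$, and put
\[
a_n=\frac{\partial_\tau^n\mathfrak m}{\mathfrak m},\qquad
b_j=\frac{D_jm_j}{m_j},\qquad
\omega_j=\frac{m_j^+}{m_j},\qquad
\kappa_j=-\partial_j\db_j\log m_j .
\]
Since $b_j-A_j\partial_j\log m_j$ is holomorphic,
\begin{equation}\label{dbarb}
\db_jb_j=-A_j\kappa_j,\qquad \bar D_jD_jm_j=\big(|b_j|^2-\kappa_j|A_j|^2\big)m_j .
\end{equation}
Lemma \ref{weights} shows that
\begin{equation}\label{coef}
|a_n|\le C,\quad |b_j|\le C\langle z_j\rangle,\quad
|A_j|\le\omega_j\le C\langle z_j\rangle^2,\quad
0\le\kappa_j|A_j|^2\le C\langle z_j\rangle^2 .
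\end{equation}
In particular, the measures $\mu_\tau$ are mutually comparable. Call
$\varphi\in C^n(\C^d)$ \emph{admissible of order $n$} if
$\prod_j\langle z_j\rangle^{l_j+l'_j}\,\partial^l\db^{l'}\varphi\in L^1(\mu_0)$ whenever
$|l|+|l'|\le n$.

\begin{lem}\label{parts}
Each of the following identities holds if $\varphi$ is admissible of the order of the
highest derivative occurring in it:
\begin{align}
\int\varphi\,a_1\,d\mu_\tau&=\sum_j\int b_j\,\partial_j\varphi\,d\mu_\tau,\label{p1}\\
\int\varphi\,a_1\,d\mu_\tau&=\int\J\varphi\,d\mu_\tau=\int\bar\J\varphi\,d\mu_\tau
=\sum_j\int\omega_j\,\partial_j\db_j\varphi\,d\mu_\tau,\label{p2}\\
\int\varphi\,a_2\,d\mu_\tau&=\sum_{i,j}\int
\big(b_i\bar b_j-\delta_{ij}\kappa_j|A_j|^2\big)\,\partial_i\db_j\varphi\,d\mu_\tau,\label{p3}\\
\int\varphi\,a_2\,d\mu_\tau&=\int\J\bar\J\varphi\,d\mu_\tau.\label{p4}
\end{align}
\end{lem}

\begin{proof}
For compactly supported $\varphi$ this follows from \eqref{evol} and \eqref{dbarb}. For
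the terms with $i\ne j$ in $\partial_\tau^2\mathfrak m$, write
$\partial_\tau m_i\,\partial_\tau m_j=\partial_i(D_im_i)\,\db_j(\bar D_jm_j)$.
In general, multiply $\varphi$ by $\prod_j\chi(z_j/L)$, where $\chi$ is a smooth cutoff
equal to $1$ near $0$. Then let $L\to\infty$, using \eqref{coef} and dominated convergence.
\end{proof}

\begin{lem}\label{limit}
If $\varphi$ is continuous on $\C^d$ and of polynomial growth, then
$\int\varphi\,d\mu_0\to\int\varphi\,d\m$ as $N\to\infty$.
\end{lem}

\begin{proof}
Since the measures are products, it is enough to consider $d=1$. In this proof the
constants are independent of $N$. Fix $\delta>0$ and recall that $\Theta_0=v^N$. On a small
disc centered at $0$ we have $W\le2+\delta$, and \eqref{K2} gives
$Z\ge c\,\Gamma(N+1)(2+2\delta)^{-N}$. On the set $\{W\ge2+4\delta\}$ the function $|A|$ is
bounded below, and \eqref{kk} and \eqref{K2} give
\[
Zm_0\le C\,\Gamma(N-\gamma)\Big(\frac{2+3\delta}{2+4\delta}\,W\Big)^{\gamma-N}.
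\]
Hence $\int_{W\ge2+4\delta}\langle z\rangle^n\,d\mu_0\to0$ for every $n$. So the measures
$\mu_0$ are tight, each moment is bounded for large $N$, and every weak limit is
carried by $\{W=2\}=[-1,1]$. For fixed $k\ge1$ and large $N$, \eqref{p2} gives
$\lambda_k\int P_k\,d\mu_0=\int\bar\J P_k\,d\mu_0=0$. Thus the only possible limit is $\m$.
\end{proof}

\section{Norms in the complex domain}\label{sec:norms}

For $1<r<\infty$ let $\|\cdot\|_{r,\tau}$ be the norm of $L^r(\mu_\tau)$, and let $E^r$ be
the space of entire functions in $L^r(\mu_\tau)$. This space depends on $N$ but not on
$\tau$. For a linear functional $\ell$ on $E^r$ we put
\[
\|\ell\|^*_{r,\tau}=\sup\big\{|\ell(f)|:f\in E^r,\ \|f\|_{r,\tau}\le1\big\}.
\]
The following theorem is the core of the paper.

\begin{thm}\label{conv}
\begin{itemize}
\item[(a)] Let $2<p<\infty$ and let $f\ne0$ be a polynomial. For all large $N$, the function
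$\tau\mapsto\log\|f\|_{p,\tau}$ is convex on $[0,\infty)$.
\item[(b)] Let $1<q<2$ and let $\ell\ne0$ be a linear functional on $E^q$. Then
$\tau\mapsto\log\|\ell\|^*_{q,\tau}$ is convex on $[0,\infty)$.
\end{itemize}
\end{thm}

We need two lemmas. Let $f$ be a polynomial of degree at most $n$ in one variable, and let
$[f]$ be the largest modulus of its coefficients. If $f(\zeta)=0$, the coefficients of
$f(z)/(z-\zeta)$ are bounded by $n[f]$. This is seen by dividing from the highest
coefficient if $|\zeta|\le1$, and from the lowest otherwise. Since
$|f'/f|^2\le n\sum_\zeta|z-\zeta|^{-2}$, we get for $r>0$
\begin{equation}\label{roots}
|f(z)|^{r-2}|f'(z)|^2\le C\,[f]^r\langle z\rangle^{r(n-1)}\sum_{\zeta}|z-\zeta|^{r-2}.
\end{equation}
Here the sum runs over the zeros of $f$, and $C$ depends only on $n$ and $r$.

\begin{lem}\label{space}
Let $1<r<\infty$. Then $E^r$ consists of the polynomials whose degree $n_j$ in $z_j$
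satisfies $rn_j<N-\gamma_j$ for each $j$. If $0\ne f\in E^r$, then
\begin{equation}\label{energy}
\int\langle z_j\rangle^2|f|^{r-2}|\partial_jf|^2\,d\mu_\tau<\infty,\qquad j=1,\dots,d .
\end{equation}
Moreover, \eqref{p2} and \eqref{p3} hold for $\varphi=|f|^r$, the derivatives being taken
off the zero set of $f$.
\end{lem}

\begin{proof}
Such polynomials belong to $E^r$ by the upper bound in Lemma \ref{weights}\,(a).
Conversely, if $f=\sum c_lz^l$ is entire, the mean of $|f|^r$ over a torus centered at
$0$ is at least $|c_lz^l|^r$. If $f\in E^r$, the lower bound in Lemma \ref{weights}\,(a)
then forces $c_l=0$ unless $rl_j<N-\gamma_j$ for all $j$. In particular, $E^r$ is invariant
under $\partial_j$ and $z_j\partial_j$. For $r\ge2$, H\"older's inequality now gives
\eqref{energy} and shows that $|f|^r$ is admissible of order $2$.

Let $r<2$. Apply \eqref{roots} in the variable $z_j$, and put
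$\varepsilon=N-\gamma_j-rn_j>0$. By Lemma \ref{weights}\,(a), the integral over $z_j$ in
\eqref{energy} is at most
\[
C\,[f]^r\sup_{\zeta\in\C}\int_\C|z-\zeta|^{r-2}\,
\frac{\langle z\rangle^{2-r-\varepsilon}}{|1-z^2|}\;d\,\mathrm{area}(z).
\]
The supremum is finite, because $\varepsilon>0$ and $r>1$. Here $[f]^r$ is a function of
the remaining variables, and it is integrable by the first part of the proof. This gives
\eqref{energy}. The derivatives of first and second order of
$\varphi_\eta=(|f|^2+\eta)^{r/2}$ are bounded, uniformly in $\eta>0$, by constant multiples of
\[
|f|^{r-1}|\partial_jf|\qquad\text{and}\qquad
|f|^{r-1}|\partial_i\partial_jf|+|f|^{r-2}|\partial_if||\partial_jf|,
\]
respectively. So $\varphi_\eta$ is admissible of order $2$, and we can let $\eta\to0$ in
\eqref{p2} and \eqref{p3} by dominated convergence.
\end{proof}

Thus $E^r$ is spanned by finitely many Jacobi polynomials, and $T_t$ maps it bijectively
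onto itself. If $1/p+1/q=1$, $f\in E^q$ and $h\in E^p$, then $f\bar h$ is admissible of
order $2$. By \eqref{p2}, $\int(\J f)\bar h\,d\mu_0=\int f\,\overline{\J h}\,d\mu_0$, and
therefore
\begin{equation}\label{sym}
\int(T_tf)\,\bar h\,d\mu_0=\int f\,\overline{T_th}\,d\mu_0 .
\end{equation}
The next lemma compares the parameters $\tau$ and $t$.

\begin{lem}\label{compare}
Let $2<p<\infty$ and $1/p+1/q=1$. As functions of $\tau\geq 0$,
\begin{itemize}
\item[(a)] $\|T_{p\tau/4}f\|_{p,\tau}$ is nonincreasing for $f\in E^p$;
\item[(b)] $\|T_{p\tau/4}f\|_{q,\tau}$ is nonincreasing for $f\in E^q$;
\item[(c)] $\|T_{q\tau/4}f\|_{q,\tau}$ is nondecreasing for $f\in E^q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $0\ne F\in E^r$ and $\sigma=r/2$. By \eqref{p2},
\begin{equation}\label{first}
\partial_\tau\|F\|_{r,\tau}^r=\int\J(|F|^r)\,d\mu_\tau=\sigma^2I,\qquad
I=\sum_j\int|F|^{r-2}|\partial_jF|^2\omega_j\,d\mu_\tau .
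\end{equation}
Off the zero set of $F$,
\[
\J(|F|^r)=\sigma|F|^{r-2}\bar F\,\J F
-\sigma(\sigma-1)|F|^{r-4}\bar F^2\sum_jA_j(\partial_jF)^2 .
\]
Put $S=\re\int|F|^{r-2}\bar F\,\J F\,d\mu_\tau$. Since $|A_j|\le\omega_j$, we get
$|S-\sigma I|\le|\sigma-1|I$, that is,
\[
\min(1,r-1)\,I\le S\le\max(1,r-1)\,I .
\]
For a constant $c$, the derivative of $\|T_{c\tau}f\|^r_{r,\tau}$ equals $r^2I/4-crS$,
evaluated at $F=T_{c\tau}f$. Now (a) follows from $S\ge I$, and (c) from $S\le I$. For (b),
use $S\ge(q-1)I$ and $p(q-1)=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv} (a)]
Let $H(\tau)=\|f\|^p_{p,\tau}$. Off the zero set of $f$ we have $|f|^p=g\bar g$, where $g$
is a local branch of $f^{p/2}$. The function $Y=\J g/g$ is independent of the branch, and
\[
\J(|f|^p)=Y|f|^p,\qquad\J\bar\J(|f|^p)=|Y|^2|f|^p .
\]
By \eqref{first}, $H'=\int Y|f|^p\,d\mu_\tau$. We claim that
$H''=\int|Y|^2|f|^p\,d\mu_\tau$. The Cauchy-Schwarz inequality then gives
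$(H')^2\le HH''$, as desired.

For $N$ large, depending only on $f$, $p$, $\alpha$ and $\beta$, the functions
$\varphi_\eta=(|f|^2+\eta)^{p/2}$, $0<\eta<1$, are admissible of order $4$. With
$Q=\sum_jA_j(\partial_jf)^2$, the chain rule yields
\[
|\J\bar\J\varphi_\eta|\le C(|f|^2+\eta)^{p/2-1}|\J f|^2+C(|f|^2+\eta)^{p/2-2}|Q|^2 .
\]
The first term has polynomial growth, uniformly in $\eta$, and so does the second if
$p\ge4$. If $2<p<4$, the second term is bounded by a function of polynomial growth times
$\sum_j|A_j||f|^{p-4}|\partial_jf|^2$. To see that this majorant is integrable for large
$N$, apply \eqref{roots} in $z_j$ with $r=p-2>0$, and use
$|A_j|m_j\le C\langle z_j\rangle^{\gamma_j-N}$. The claim follows from \eqref{p4} by
dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv} (b)]
Let
\[
M(\tau)=\big(\|\ell\|^*_{q,\tau}\big)^{-q}
=\min\big\{\|f\|^q_{q,\tau}:f\in E^q,\ \ell(f)=1\big\}.
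\]
We must show that $\log M$ is concave. It is continuous, since $a_1$ is bounded. Fix
$\tau>0$ and a minimizer $f$. Put $\sigma=q/2$ and consider the probability measure
$d\nu=|f|^q\,d\mu_\tau/M(\tau)$ on
\[
\Omega=\Big\{z\in\C^d:f(z)\prod_jA_j\ne0\Big\}.
\]
This domain is pseudoconvex, being the complement of a hypersurface. Let $\mathcal A$ be
the closed subspace of $L^2(\nu)$ consisting of the functions holomorphic in $\Omega$, and
let $\Pi$ be the orthogonal projection onto $\mathcal A$.

Observe that $fw\in E^q$ for every $w\in\mathcal A$. Indeed, $|f|^{q-2}\mathfrak m$ is
locally bounded below on $\C^d$, because $q<2$. So $fw$ is locally square integrable and
extends to an entire function. Also,
$\int|fw|^q\,d\mu_\tau=M(\tau)\int|w|^q\,d\nu<\infty$.

The main step is the inequality
\begin{equation}\label{key}
\int a_2\,d\nu\le\|\Pi a_1\|^2_{L^2(\nu)} .
\end{equation}
To prove it, define in $\Omega$
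\[
R=\sigma\sum_jb_j\frac{\partial_jf}f,\qquad
\Gamma=\sigma^2\sum_j\kappa_j|A_j|^2\Big|\frac{\partial_jf}f\Big|^2 .
\]
By \eqref{coef} and \eqref{energy}, $R\in L^2(\nu)$ and $\Gamma\in L^1(\nu)$. Since
$\partial_i\db_j|f|^q=\sigma^2|f|^{q-2}\partial_if\,\overline{\partial_jf}$, identity
\eqref{p3} for $\varphi=|f|^q$ reads
\begin{equation}\label{k1}
\int a_2\,d\nu=\|R\|^2_{L^2(\nu)}-\int\Gamma\,d\nu .
\end{equation}

Next, let $w\in\mathcal A$ and $u=fw$, and put
$\varphi_\eta=(|f|^2+\eta)^{\sigma-1}f\bar u$. Then $|\varphi_\eta|\le|f|^{q-1}|u|$ and
\[
|\partial_j\varphi_\eta|+|\db_j\varphi_\eta|
\le C|f|^{q-2}|\partial_jf||u|+|f|^{q-1}|\partial_ju| .
\]
Multiplied by $\langle z_j\rangle$, the right-hand side is in $L^1(\mu_\tau)$. This follows
from \eqref{energy} and the facts that $w\in L^2(\nu)$ and $u\in E^q$. Moreover,
$\partial_j\varphi_\eta\to\sigma|f|^{q-2}(\partial_jf)\bar u$ in $\Omega$ as $\eta\to0$.
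Hence \eqref{p1} gives $\int a_1\bar w\,d\nu=\int R\bar w\,d\nu$, which means that
\begin{equation}\label{k2}
\Pi a_1=\Pi R .
\end{equation}

Write the density of $\nu$ as $e^{-\psi}$. Since $\log|f|$ is pluriharmonic in $\Omega$, we
have $\partial_i\db_j\psi=\delta_{ij}\kappa_j$ there, and $\psi$ is plurisubharmonic. By
\eqref{dbarb}, $\db_jR=-\sigma\kappa_jA_j\,\partial_jf/f$, so that
\[
\Big|\sum_j\bar\xi_j\,\db_jR\Big|^2\le\Gamma\sum_j\kappa_j|\xi_j|^2 .
\]
Theorem \ref{horm} yields $\|R-\Pi R\|^2_{L^2(\nu)}\le\int\Gamma\,d\nu$. Together with
\eqref{k1} and \eqref{k2}, this proves \eqref{key}.

We now use \eqref{key} to build competitors at nearby values of $\tau$. Take $w=-\Pi a_1$
and $u=fw/\sigma\in E^q$. For small $\zeta\in\C$ let
\[
J(\zeta)=M(\tau)^{-1}\,\|f+\zeta u\|^q_{q,\,\tau+2\re\zeta}.
\]
Since $a_3$ is bounded,
\[
J(\zeta)=\int|1+\zeta w/\sigma|^{q}
\big(1+2a_1\re\zeta+2a_2(\re\zeta)^2+O(|\zeta|^3)\big)\,d\nu ,
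\]
with an error term uniform in $z$. Further,
\[
|1+\zeta w/\sigma|^q=1+2\re(\zeta w)+|\zeta w|^2+(1-1/\sigma)\re(\zeta^2w^2)+o(|\zeta|^2).
\]
The remainder here is bounded by $C|\zeta w|^2$, because $1<q<2$, so the expansion holds in
$L^1(\nu)$. Averaging over the circle $|\zeta|=\varepsilon$, we obtain
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}J(\varepsilon e^{i\phi})\,d\phi
&=1+\varepsilon^2\int\big(|w|^2+2a_1\re w+a_2\big)\,d\nu+o(\varepsilon^2)\\
&=1+\varepsilon^2\Big(\int a_2\,d\nu-\|\Pi a_1\|_{L^2(\nu)}^2\Big)+o(\varepsilon^2)
\le1+o(\varepsilon^2).
\end{align*}
By the definition of $M$,
\[
\log M(\tau+2\re\zeta)\le\log M(\tau)+\log J(\zeta)-q\log|1+\zeta\ell(u)| .
\]
The last term has mean zero on small circles, and $\log J\le J-1$. Therefore
\begin{equation}\label{mean}
\frac1{2\pi}\int_0^{2\pi}\log M(\tau+2\varepsilon\cos\phi)\,d\phi
\le\log M(\tau)+o(\varepsilon^2)
\end{equation}
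for each $\tau>0$.

Suppose that $\log M$ is not concave. Then there are an affine function $L$ and a
$\delta>0$ such that $\log M(\tau)-L(\tau)-\delta\tau^2$ has a local minimum at some
$\tau>0$. At this point the left-hand side of \eqref{mean} is at least
$\log M(\tau)+2\delta\varepsilon^2$ for small $\varepsilon$, a contradiction.
\end{proof}

\section{Logarithmic convexity and its consequences}\label{sec:main}

We can now prove the inequalities announced in the introduction.

\begin{thm}\label{main}
Let $d\ge1$, $\alpha,\beta\in[-1/2,\infty)^d$ and $2\le p<\infty$. Let $0\ne f\in L^p(\m)$
and $s>0$.
\begin{itemize}
\item[(a)] For $0<t\le s$,
\[
\|T_tf\|_p\le\|f\|_p^{1-\theta}\,\|T_sf\|_p^\theta,\qquad\theta=\frac t{(p-1)s}.
\]
\item[(b)] The function $F=T_sf$ satisfies
\[
\frac1{p-1}\Big|\int|F|^{p-2}\bar F\,\J F\,d\m\Big|
\le\int|F|^{p-2}|\grad F|^2\,d\m\le\frac{\|F\|_p^p}s\,\log\frac{\|f\|_p}{\|F\|_p}.
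\]
\item[(c)] If $f$ is in the $L^p$ domain of $\J$, then \eqref{i2} holds. In particular,
\[
\|T_sf\|_p\ge e^{-(p-1)s\F_p(f)}\|f\|_p
\qquad\text{and}\qquad\F_p(T_sf)\le(p-1)^2\F_p(f).
\]
\end{itemize}
\end{thm}

\begin{proof}
For $p=2$ everything follows from the log-convexity of
$\|T_tf\|_2^2=\sum_ke^{-2t\lambda_k}\|\hat f(k)P_k\|_2^2$. So let $p>2$ and $1/p+1/q=1$.
By density, it is enough to prove (a) and (b) for polynomials.

(a) Let $h\ne0$ and $g$ be polynomials, and take $N$ so large that both are in $E^p$.
Define $\ell(u)=\int u\bar h\,d\mu_0$ for $u\in E^q$, and put
\[
\tau_1=4t/p,\qquad\tau_2=4s/q,\qquad\text{so that}\quad\tau_1=\theta\tau_2 .
\]
H\"older's inequality gives $\|\ell\|^*_{q,0}\le\|h\|_{p,0}$. Every element of $E^q$ has the
form $T_su$ with $u\in E^q$, and by \eqref{sym} and Lemma \ref{compare}\,(c),
\[
|\ell(T_su)|\le\|u\|_{q,0}\,\|T_sh\|_{p,0}\le\|T_su\|_{q,\tau_2}\,\|T_sh\|_{p,0}.
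\]
Thus $\|\ell\|^*_{q,\tau_2}\le\|T_sh\|_{p,0}$. Now Theorem \ref{conv}\,(b) implies
\[
\|\ell\|^*_{q,\tau_1}\le\|h\|_{p,0}^{1-\theta}\,\|T_sh\|_{p,0}^\theta .
\]
Lemma \ref{compare}\,(b) gives $\|T_tg\|_{q,\tau_1}\le\|g\|_{q,0}$. Using \eqref{sym} again,
we conclude that
\[
\Big|\int g\,\overline{T_th}\,d\mu_0\Big|=|\ell(T_tg)|
\le\|g\|_{q,0}\,\|h\|_{p,0}^{1-\theta}\,\|T_sh\|_{p,0}^\theta .
\]
Let $N\to\infty$ by means of Lemma \ref{limit}, and then take the supremum over all
polynomials $g$ with $\|g\|_q\le1$. This proves (a) for $h$.

(b) The first inequality follows by integration by parts, since
$|\grad(|F|^{p-2}\bar F)|\le(p-1)|F|^{p-2}|\grad F|$. For the second, let $N$ be large,
$H(\tau)=\|F\|^p_{p,\tau}$ and $\tau=4s/p$. By Theorem \ref{conv}\,(a) and
Lemma \ref{compare}\,(a),
\[
\frac{H'(0)}{H(0)}\le\frac1\tau\log\frac{H(\tau)}{H(0)}
\le\frac{p^2}{4s}\log\frac{\|f\|_{p,0}}{\|F\|_{p,0}} .
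\]
On the other hand, \eqref{first} and \eqref{coef} give
\[
H'(0)\ge\frac{p^2}4\int|F|^{p-2}\sum_j|A_j||\partial_jF|^2\,d\mu_0 .
\]
It remains to let $N\to\infty$.

(c) The first inequality in \eqref{i2} is contained in (b). The second follows by taking
logarithms in (a), dividing by $t$ and letting $t\to0$.
\end{proof}

\begin{cor}\label{other}
Theorem \ref{main} also holds, with the corresponding generators, gradients and measures,
for the Ornstein-Uhlenbeck semigroup, for the Laguerre semigroup of type
$\alpha\in[-1/2,\infty)^d$, and for $e^{t\Delta}$ in $L^p(\R^d)$.
\end{cor}

\begin{proof}
Take $\alpha_j=\beta_j=n$ and $x_j=y_j/\sqrt{2n}$. As $n\to\infty$, the operator $\J/(2n)$
converges to $-\Delta+y\cdot\nabla$ on each space of polynomials of bounded degree. The
measure $\m$ converges to the Gaussian measure, together with all its moments. So (a) and
(b) pass to the limit for polynomials, and they extend by density. The Laguerre case is
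the same, with $\beta_j=n$, $x_j=1-2y_j/n$ and the operator $\J/n$.

For $\alpha_j=\beta_j=-1/2$ and $x_j=\sin(y_j/n)$, the operator $\J/n^2$ is the Neumann
Laplacian in $(-\pi n/2,\pi n/2)^d$, and $\m$ is a multiple of Lebesgue measure. Let
$f\in C_c^\infty(\R^d)$. By the method of images, the Neumann solution with data $f$ and its
derivatives converge in $L^p$ to $e^{t\Delta}f$ and its derivatives. Again (a) and (b) pass
to the limit and extend by density. In all cases (c) follows as before.
\end{proof}

We next draw some consequences, stated in the Jacobi setting. Note that the constant in
(b) below is independent of the order $n$.

\begin{cor}\label{cor1}
Let $2\le p<\infty$ and $\alpha,\beta\in[-1/2,\infty)^d$.
\begin{itemize}
\item[(a)] For $0\ne f\in L^p(\m)$ and $s>0$,
\[
\|\J T_sf\|_p\le\frac{C_p}s\,\|T_sf\|_p\Big(1+\log\frac{\|f\|_p}{\|T_sf\|_p}\Big).
\]
\item[(b)] For all $n\ge1$ and all $f$ in the $L^p$ domain of $\J^n$,
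\[
\|\J f\|_p\le C_p\,\|f\|_p^{1-1/n}\,\|\J^nf\|_p^{1/n}.
\]
\item[(c)] If $f\in L^p(\m)$ and $\hat f(k)=0$ whenever $\lambda_k<\lambda$, then
\[
\|T_tf\|_p\le e^{-\lambda t/(p-1)}\|f\|_p,\qquad t>0 .
\]
\end{itemize}
\end{cor}

\begin{proof}
(a) Choose $0<r_p<1/2$ such that $T_{s/2+\zeta}$ is a contraction on $L^p(\m)$ for complex
$|\zeta|\le r_ps$. Put $G(\zeta)=T_{s/2}T_{s/2+\zeta}f$ and
$\Lambda=\log(\|f\|_p/\|T_sf\|_p)$. By Theorem \ref{main}\,(b), applied with $s/2$,
\[
\big|\nabla_\zeta\log\|G(\zeta)\|_p\big|\le\frac{2(p-1)}s\log\frac{\|f\|_p}{\|G(\zeta)\|_p}.
\]
The right-hand side is at most $2(p-1)\Lambda/s$ wherever $\|G(\zeta)\|_p\ge\|G(0)\|_p$.
Hence $\|G(\zeta)\|_p\le e^{2(p-1)\Lambda|\zeta|/s}\|G(0)\|_p$. Now apply Cauchy's estimate
for $G'(0)=-\J T_sf$ on the circle $|\zeta|=r_ps/(1+\Lambda)$.

(b) We may assume that $n\ge2$, $\|f\|_p=1$ and $\|\J^nf\|_p=K^n>0$. Put $s=n/(eK)$. By
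Taylor's formula, $f=T_{s/2}g+R$, where
\[
g=\sum_{j<n}\frac{(s\J)^j}{j!}\,T_{s/2}f,\qquad
R=\frac1{(n-1)!}\int_0^su^{n-1}\,T_u\J^nf\,du .
\]
Analyticity gives $\|(u\J)^jT_u\|_{p\to p}\le C_p^jj!$. Since $(sK)^n\le n!$, it follows that
$\|g\|_p\le C_p^n$, $\|R\|_p\le1$ and $\|\J R\|_p\le C_p/s$. In particular,
$\|T_{s/2}g\|_p\le2$, and (a) yields $\|\J T_{s/2}g\|_p\le C_pn/s$. Thus
$\|\J f\|_p\le C_pK$.

(c) The series defining $T_sf$ shows that $\|T_sf\|_p=O(e^{-\lambda s})$ as $s\to\infty$.
Let $s\to\infty$ in Theorem \ref{main}\,(a).
\end{proof}

The Riesz transforms turn these into estimates for the gradient. By \cite{Wr} and duality,
\begin{equation}\label{riesz}
C_p^{-1}\|\J^{1/2}f\|_p\le\big\||\grad f|\big\|_p\le C_p\|\J^{1/2}f\|_p,\qquad1<p<\infty,
\end{equation}
for all polynomials $f$ and all $\alpha,\beta\in[-1/2,\infty)^d$. For $\lambda>0$ let
$\mathcal P_\lambda$ be the span of the $P_k$ with $\lambda_k<\lambda$.

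\begin{cor}\label{cor2}
Let $2\le p<\infty$ and $1/p+1/q=1$. For polynomials $f$ one has
\begin{align*}
\big\||\grad f|\big\|_p&\le C_p\sqrt\lambda\,\|f\|_p&&\text{if }f\in\mathcal P_\lambda,\\
\sqrt\lambda\,\|f\|_p&\le C_p\big\||\grad f|\big\|_p&&\text{if }f\perp\mathcal P_\lambda,\\
\sqrt\lambda\,\inf_{g\in\mathcal P_\lambda}\|f-g\|_q&\le C_p\big\||\grad f|\big\|_q
&&\text{for all }f .
\end{align*}
\end{cor}

\begin{proof}
If $f\in\mathcal P_\lambda$, letting $n\to\infty$ in Corollary \ref{cor1}\,(b) gives
$\|\J f\|_p\le C_p\lambda\|f\|_p$. For generators of contraction semigroups,
$\|\J^{1/2}f\|_p^2$ is at most an absolute constant times $\|f\|_p\|\J f\|_p$. So the first
estimate follows from \eqref{riesz}.

If $h\in L^p(\m)$ is orthogonal to $\mathcal P_\lambda$, we integrate
Corollary \ref{cor1}\,(c) against $(\pi t)^{-1/2}dt$ and get
$\|\J^{-1/2}h\|_p\le\sqrt{(p-1)/\lambda}\,\|h\|_p$. With \eqref{riesz}, this gives the second
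estimate. It also gives
$|\int f\bar h\,d\m|\le\sqrt{(p-1)/\lambda}\,\|\J^{1/2}f\|_q\|h\|_p$, and the third estimate
follows by duality and \eqref{riesz}.
\end{proof}

We end by showing that the exponent in the main theorem is optimal.

\begin{prop}\label{sharp}
Let $2\le p<\infty$. Suppose that Theorem \ref{main}\,(a) holds with $\theta=t/(\Lambda s)$,
for $d=1$ and all $\alpha=\beta\ge-1/2$. Then $\Lambda\ge p-1$.
\end{prop}

\begin{proof}
Under this assumption, Corollary \ref{cor1}\,(c) holds with $\Lambda$ in place of $p-1$.
Let $1/p+1/q=1$ and take $2\alpha+1=qn$, where $n$ is a large integer. With $x=\cos\phi$,
the measure $\m$ is a multiple of $\sin^{qn}\phi\,d\phi$ on $(0,\pi)$, and
$\J=-\partial_\phi^2-qn\cot\phi\,\partial_\phi$.

Fix a small $\varepsilon>0$, a number $0<\phi_0<\varepsilon/2$ and a smooth function
$\chi\ne0$ supported in $((1-\varepsilon)\phi_0,\phi_0)$. Let $h$ be the multiple of
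$\chi(\phi)\sin^{-qn/p}\phi$ with $\|h\|_p=1$. Differentiation shows that
$\J h=\frac qp\,n^2\cot^2\phi\cdot h+O(n)$ in $L^p(\m)$. Put
$K=\lfloor(1-\varepsilon)n/\phi_0\rfloor$ and $k=K-n$. For large $n$ we have
$k\ge(1-2\varepsilon)n/\phi_0$, and so
\begin{equation}\label{Jh}
\|\J h\|_p\le\frac{k^2}{(p-1)(1-2\varepsilon)^4}.
\end{equation}

We claim that $h$ is almost orthogonal to all polynomials $P$ of degree at most $k$. The
trigonometric polynomial $Q(\phi)=P(\cos\phi)\sin^n\phi$ has degree at most $K$ and vanishes
to order $n$ at $0$. Let $\rho=n/K$. In the plane slit along the real rays $|\phi|\ge\rho$,
let $y=\sqrt{1-\phi^2/\rho^2}$ with $\re y>0$. The function
\[
Q(\phi)\,\big(\rho(1+y)/\phi\big)^n\,e^{-ny}
\]
is holomorphic there. It is bounded, since $n\re y\ge K|\im\phi|$, and on the slits its
modulus equals $|Q|$. The Phragm\'en-Lindel\"of principle gives
\[
|Q(\phi)|\le\Big(e^y\sqrt{\frac{1-y}{1+y}}\,\Big)^n\sup_\R|Q|,\qquad0<\phi<\rho .
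\]
For $0<\phi\le\phi_0$ we have $y\ge\sqrt\varepsilon$, so the first factor is at most
$e^{-cn}$. By Nikolskii's inequality, $\sup_\R|Q|\le CK\|Q\|_{L^q(0,\pi)}$. Since $|P|^q\,d\m$
is a multiple of $|Q|^q\,d\phi$, H\"older's inequality yields
\[
\Big|\int hP\,d\m\Big|\le CKe^{-cn}\|P\|_q ,
\]
with $c$ and $C$ independent of $n$ and $P$. This proves the claim.

By the Hahn-Banach theorem, there is an $f\in L^p(\m)$ orthogonal to all polynomials of
degree at most $k$ with $\|f-h\|_p=o(1)$ as $n\to\infty$. Take $t=\delta/k^2$ with $\delta>0$
fixed. Since $\lambda_{k+1}\ge k^2$,
\[
e^{-\delta/\Lambda}\|f\|_p\ge\|T_tf\|_p\ge1-t\|\J h\|_p-o(1).
\]
Letting $n\to\infty$ and using \eqref{Jh}, we get
$e^{-\delta/\Lambda}\ge1-\delta(p-1)^{-1}(1-2\varepsilon)^{-4}$. Finally let $\delta\to0$ and
then $\varepsilon\to0$.
\end{proof}

\end{document}
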